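\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bI{\mathbb{I}}
\newcommand\bx{\mathbf{x}}
\newcommand\bX{\mathbf{X}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[H\"ormander's theorem for integro-differential equations]
{On H\"ormander's Theorem for Stochastic Integro-Differential Equations}
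\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Zakai equation, jump diffusion, filtering density,
H\"ormander's condition, Hartman--Wintner condition}
\subjclass[2020]{Primary 60H15, 60G35; Secondary 35H10, 60J76}

\begin{abstract}
Degenerate stochastic integro-differential equations of Zakai type are studied,
with a finite measure as initial value. The solution is shown to be infinitely
differentiable at all positive times if the Lie ideal generated by the vector
fields of the unobserved noise has uniformly full rank. Brackets with the drift,
the observed Wiener noise and the observed jumps all count. The L\'evy measures
may be singular, and the lower bound required of them is only logarithmic. This
threshold cannot be lowered. For analytic equations in Marcus form, the rank
condition at the starting point is necessary and sufficient for the existence of
the filtering density.
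\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
du_t=\cA_t^*u_t\,dt+\sum_{r\notin H}\cM_t^{r*}u_t\,dw^r_t
+\int_{Z^o}\cI^*_{t,z}u_{t-}\,\tilde\pi(dz,dt),\qquad u_0=\psi,
\end{equation}
on $\bR^d$, where $\psi$ is a finite signed measure. Here $w=(w^r)_{r=1}^{n_0}$
is a Wiener process, and $\tilde\pi(dz,dt)=\pi(dz,dt)-\mu(dz)\,dt$ is an
independent compensated Poisson measure with marks $z=(z^l)_{l=n_0+1}^n$. Each
of the indices $1,\dots,n$ is either \emph{hidden} or \emph{observed}, and $H$
is the set of hidden ones. We write $Z^h$ and $Z^o$ for the spaces of marks
spanned by the hidden and by the observed coordinates, and we assume
$\mu=\mu^h+\mu^o$, with $\mu^h$ carried by $Z^h$ and $\mu^o$ by $Z^o$. Thus the
noise has independent hidden and observed parts, and only the observed part
drives \eqref{eq}.

The operators come from a jump diffusion $\bX=(X,Y)$ in $\bR^d\times\bR^{d'}$
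and a weight $\gamma_t=e^{R_t}$, given by
\begin{align}
d\bX_t&=b(\bX_t)\,dt+W_r(\bX_t)\,dw^r_t
+\int\eta_z(\bX_{t-})\,\tilde\pi(dz,dt),&\bX_0&=\bx=(x,y),\label{sde}\\
dR_t&=\beta^0(\bX_t)\,dt+\beta^r(\bX_t)\,dw^r_t
+\int\theta_z(\bX_{t-})\,\tilde\pi(dz,dt),&R_0&=0.\label{weight}
\end{align}
The component $Y$ will depend only on $y$ and on the observed noise. For
functions $\varphi$ of $x$ we set
\begin{gather*}
\cM^r_t\varphi=W^i_rD_i\varphi+\beta^r\varphi,\qquad
\cI_{t,z}\varphi=e^{\theta_z}\varphi(\cdot+\eta_z)-\varphi,\\
\cA_t\varphi=\tfrac12W^i_rW^j_rD_{ij}\varphi+(b^i+\beta^rW^i_r)D_i\varphi
+(\beta^0+\tfrac12\beta^r\beta^r)\varphi\\
+\int(\cI_{t,z}\varphi-\eta^i_zD_i\varphi-\theta_z\varphi)\,\mu(dz),
\end{gather*}
with the coefficients evaluated at $(x,Y_{t-})$. We realise the two parts of the
noise on the factors of a product space, and denote by $E^h$ integration over
the hidden factor. By It\^o's formula and the stochastic Fubini theorem, the
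random measures
\begin{equation}\label{u}
(u_t,\varphi)=E^h\int_{\bR^d}\gamma_t(x,y)\,\varphi(X_t(x,y))\,\psi(dx)
\end{equation}
solve \eqref{eq} weakly. All our results concern this solution.

Equation \eqref{eq} contains the Zakai equation. Let $\psi$ be the law of $X_0$,
let $\beta^r$ and $\theta_z$ vanish for hidden $r$ and $z$, and choose $\beta^0$
so that $\gamma$ is a martingale. Under the measure $\gamma_T\,dP$ the observed
Wiener processes have drifts $\beta^r(\bX_t)$, and the observed jumps have
intensity $e^{\theta_z(\bX_{t-})}\mu^o(dz)$. By Bayes' formula the conditional
distribution of $X_t$ given the observations is then $u_t/(u_t,1)$. Time and the
observation process can be included in $Y$, so the coefficients may depend on
both.

Gy\"ongy and Wu \cite{GW} solved equations of this type in Bessel potential
spaces without any non-degeneracy condition. Their aim was the filtering of jump
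diffusions, and that programme was carried out in \cite{GG1}, \cite{DGG} and
\cite{GG3}: if the initial conditional density exists and lies in $L_p$ or
$W^m_p$, then the same holds at later times. These theorems transport
regularity. They do not say when regularity is \emph{created}, and, as noted in
\cite{DGG}, without an initial density there may be no density at any time.

We answer this question. Near $z=0$ the jumps have the form
$\eta_z=z^lW_l+O(|z|^2)$, so every coordinate of the noise has a vector field.
Consider the ideal generated by the hidden fields in the Lie algebra of all the
fields, including the drift. Theorem \ref{main} states that if this ideal has
uniformly full rank, then $u_t$ is smooth for all $t>0$ and all $\psi$, with
moment estimates in every $W^m_p$. Theorem \ref{density} states that full rank
at the starting point gives a density, and that for analytic Marcus equations
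this condition is also necessary. We need neither a density nor a power lower
bound for $\mu$. We assume a localised version of the Hartman--Wintner condition
\begin{equation}\label{HW}
\lim_{|v|\to\infty}\frac1{\log|v|}\int(1-\cos vz)\,\mu(dz)=\infty,
\end{equation}
which characterises the pure jump L\'evy processes whose distributions lie in
every $W^m_1$ at all positive times, see \cite{HW}, \cite{KS}. Theorem
\ref{sharp} shows that neither the logarithm nor the localisation can be
dispensed with.

For diffusions without jumps, smoothness of the filter under bracket conditions
is due to Bismut and Michel \cite{BM}, Kusuoka and Stroock \cite{KuS}, and
Chaleyat-Maurel and Michel \cite{CM}, and the ideal above is the analogue of the
one in their work. See also \cite{Kr15}, and \cite{Kr09} for non-degenerate
Lipschitz coefficients. We are not aware of a theorem of this kind for filters
with jumps. Transition densities of jump diffusions are studied in \cite{BGJ},
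\cite{P}, \cite{KT}, \cite{Kul}, \cite{C}, \cite{Z}, \cite{HPZ} and \cite{Ku},
among many other works. Singular L\'evy measures are allowed in \cite{P},
\cite{Kul} and \cite{Ku}, and conditions of logarithmic size occur in \cite{BGJ}
and \cite{Kul}. As far as we know, these works obtain smoothness from iterated
brackets of jump fields only under a power lower bound on $\mu$, and they do not
treat conditional distributions.

The proof has two parts and does not use Malliavin's integration by parts
formula. To estimate $u_t$ at frequency $\lambda$, we split off an independent
piece of the hidden noise of size slightly below $\lambda^{-1/2}$. The response
of $X_t$ to this piece is linear up to an error much smaller than $1/\lambda$,
and the linear term has an explicit characteristic function. This gains a fixed
fraction of a derivative in an arbitrarily short time, and the gain can be
iterated. Regularising by a small part of the noise is an idea from \cite{FP}
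and \cite{DR}, where that part is the increment over a final short interval.
Here it is spread over the whole interval.

The second part replaces Norris' lemma \cite{No}. At a logarithmic level of
activity one needs the hidden noise to be effective during a \emph{fixed
proportion} of the time. We prove this by contradiction, using the same
linearisation, Esseen's concentration inequality \cite{E}, and a determinant
argument known from least squares estimation \cite{LW}.

Our coefficients are less general than those of \cite{GW} in one respect: they
are smooth functions of $(x,Y_t)$ rather than arbitrary predictable fields. This
is what gives a meaning to brackets with the drift and the observed noise.

We end this section with notation. Repeated indices are summed, $r$ runs over
$1,\dots,n_0$, and $z^l=0$ for $l\le n_0$. A vector field $U$ acts on functions
by $UF=U^iD_iF$, and $[U,V]=DV\,U-DU\,V$. The $x$-component of $U$ is $U^x$. A
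field is \emph{vertical} if its $y$-component vanishes, and it is then regarded
as $\bR^d$-valued. The class $C^\infty_b$ consists of the functions that are
bounded together with all their derivatives. We write $\|\cdot\|_p$ for the norm
in $L_p(\Omega)$, $|\cdot|_{L_p}$ and $|\cdot|_{W^m_p}$ for the Lebesgue and
Sobolev norms on $\bR^d$, and $\|\psi\|$ for the total variation of $\psi$. The
letter $N$ stands for constants which may change from line to line, but never
depend on the frequency $\lambda$ or on the starting point.

\section{Formulation of the results}

Throughout, $\mu$ is carried by $\{0<|z|\le1\}$ and $\int|z|^2\mu(dz)<\infty$.

\begin{definition}\label{regular}
A system \eqref{sde}, on any Euclidean space, is \emph{regular} if $\eta$ is a
Borel function, smooth in $\bx$, and there are vector fields $W_l$,
$n_0<l\le n$, and constants $K$, $K_k$ such that $b,W_1,\dots,W_n\in C^\infty_b$
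and
\[
|D^k(\eta_z-z^lW_l)|\le K_k|z|^2\quad(k\ge0),\qquad
|\det(\bI+D\eta_z)|\ge K^{-1}.
\]
Its \emph{drift field} is
\[
W_0=b-\tfrac12\sum_rDW_r\,W_r-\int(\eta_z-z^lW_l)\,\mu(dz).
\]
The system is in \emph{Marcus form} if $\bx\mapsto\bx+\eta_z(\bx)$ is the time
one map of the field $z^lW_l$.
\end{definition}

No continuity in $z$ is required. Away from the origin the marks are only
labels.

\begin{assumption}\label{A1}
The system \eqref{sde} is regular. The $y$-components of $W_0,\dots,W_n$ and of
$\eta_z$ do not depend on $x$. The fields $W_l$ for $l\in H$ and $\eta_z$ for
$z\in Z^h$ are vertical. Moreover, $\beta^0,\beta^r\in C_b^\infty$, and $\theta$
is a Borel function with $|D^k\theta_z|\le K_k|z|$ for $k\ge0$.
\end{assumption}

\begin{definition}\label{LHW}
A L\'evy measure $\nu$ on a Euclidean space satisfies the \emph{local
Hartman--Wintner condition} if there are $\delta>0$ and, for large $\lambda$,
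measures $\nu_\lambda\le\nu$ carried by $\{|z|\le\lambda^{-(1+\delta)/2}\}$,
such that $\int|z|^2\nu_\lambda(dz)\le\lambda^{-1-\delta}$ and
\[
\lim_{\lambda\to\infty}\ \inf_{\lambda^{1-\delta}\le|v|\le\lambda^{1+\delta}}\
\frac1{\log\lambda}\int(1-\cos vz)\,\nu_\lambda(dz)=\infty.
\]
On the space $\{0\}$ the condition is void.
\end{definition}

\begin{assumption}\label{A2}
The measures $\mu^h$ on $Z^h$ and $\mu^o$ on $Z^o$ satisfy the local
Hartman--Wintner condition, and $\int|z|^{2-2\vartheta}\mu(dz)<\infty$ for some
$\vartheta\in(0,1/2]$.
\end{assumption}

\begin{remark}\label{examples}
Each of the following implies the local Hartman--Wintner condition on $\bR^k$.

(a) $\nu(dz)\ge\ell(|z|)|z|^{-k}dz$ near the origin, where $\ell(0+)=\infty$.
Take $\delta=1/6$ and $\nu_\lambda=M|z|^{-k}1_{|z|\le\lambda^{-2/3}}\,dz$, where
$M$ is the smaller of $\log\lambda$ and $\inf_{s\le\lambda^{-2/3}}\ell(s)$. For
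$|v|\ge\lambda^{5/6}$ the integral in Definition \ref{LHW} is at least
$N^{-1}M\log(|v|\lambda^{-2/3})\ge(6N)^{-1}M\log\lambda$.

(b) For some $c\in(0,1)$,
\[
\lim_{s\to0}\ \inf_{|e|=1}\frac{\nu(|z|\le s,\ |ez|\ge cs)}{\log(1/s)}=\infty.
\]
Take $\delta=1/4$, a finite $c/2$-net of unit vectors $e$, and $M\le\log\lambda$
tending to infinity slowly. For each such $e$ and each dyadic
$s\in[\lambda^{-5/4}/2,\lambda^{-3/4}]$, scale down the restriction of $\nu$ to
the above set so that it has mass $M\log\lambda$. Let $\nu_\lambda$ be the
maximum of these measures. Its mass is at most $N\log^3\lambda$, and for every
$v$ in the required range one of the measures is carried by
$\{c/4\le|vz|\le1\}$.

Condition (b) covers the truncations of all non-degenerate stable measures,
cylindrical or not, and atomic measures such as $\sum_j\ell_j\delta_{2^{-j}}$
with $\ell_j/j\to\infty$.
\end{remark}

Define finite families of vertical fields by $\cV_0=\{W_l:l\in H\}$ and
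\[
\cV_{k+1}=\cV_k\cup\{[W_l,V]:V\in\cV_k,\ 0\le l\le n\}.
\]
We say that the \emph{rank condition} holds at $\bx$ if the vectors $V(\bx)$,
$V\in\bigcup_k\cV_k$, span $\bR^d$.

\begin{assumption}\label{A3}
There are $k_0$ and $c>0$ such that
$\sum_{V\in\cV_{k_0}}|\zeta V(\bx)|^2\ge c|\zeta|^2$ for all $\bx$ and all row
vectors $\zeta\in\bR^d$.
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. Then for every finite
signed measure $\psi$ and every $y$, almost surely $u_t$ has an infinitely
differentiable density for all $t>0$. For $0<s<T$, integers $m\ge0$,
$p\in[1,\infty]$ and $q\in[1,\infty)$,
\begin{equation}\label{estimate}
E\sup_{t\in[s,T]}|u_t|^q_{W^m_p}\le N\|\psi\|^q,
\end{equation}
with $N$ independent of $\psi$ and $y$.
\end{theorem}

For the existence of a density, the observed jumps need only have infinite
activity in every direction, in the sense that
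\begin{equation}\label{infinite}
\mu^o(|ez|>C|z|^2)=\infty\quad\text{for all unit vectors $e\in Z^o$ and all
$C>0$.}
\end{equation}

\begin{theorem}\label{density}
Let Assumption \ref{A1} hold, $\psi=\delta_{x_0}$ and $\bx_0=(x_0,y)$.
\begin{enumerate}[(i)]
\item Let $\mu^h$ satisfy the local Hartman--Wintner condition, and let
\eqref{infinite} hold. If the rank condition holds at $\bx_0$, then almost
surely $u_t$ is absolutely continuous for all $t>0$.
\item Let the system be in Marcus form with real analytic $W_0,\dots,W_n$. If
the rank condition fails at $\bx_0$, then almost surely $u_t$ has a non-zero
singular part for all sufficiently small $t$.
\end{enumerate}
\end{theorem}

The last theorem concerns the L\'evy measure. In it, $|u_t|_{L_\infty}=\infty$
when $u_t$ has no bounded density.

\begin{theorem}\label{sharp}
Let $\psi$ be a Dirac measure.
\begin{enumerate}[(i)]
\item Let Assumption \ref{A1} hold. Suppose that no Wiener process is hidden,
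and that $\mu^h(|z|>\rho)\le C\log(1/\rho)$ for some $C>0$ and all small $\rho$.
Then $E|u_t|_{L_\infty}=\infty$ for all sufficiently small $t$.
\item For every $\kappa\in(0,1/2)$ there is a system with $d=1$ and no observed
noise, satisfying Assumptions \ref{A1} and \ref{A3}, such that
$\int|z|\,\mu(dz)<\infty$ and \eqref{HW} holds with the integral restricted to
$|z|\le|v|^{-\kappa}$, but $u_t$ has no density for any $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider a system in Marcus form with periodic analytic fields, under
Assumptions \ref{A1} and \ref{A2}. By compactness and Theorems \ref{main} and
\ref{density}, \eqref{estimate} holds for all initial data if and only if the
rank condition holds everywhere.

Next let the hidden noise have no Wiener part, and let
$\mu^h(dz)=\ell(|z|)|z|^{-k}dz$ with $k=\dim Z^h$ and non-increasing $\ell$.
Under the other hypotheses of Theorem \ref{main}, \eqref{estimate} holds if and
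only if $\ell(0+)=\infty$, by Remark \ref{examples}(a) and Theorem
\ref{sharp}(i). We do not claim that the local Hartman--Wintner condition is
necessary for every L\'evy measure.

Observed jumps can be the cause of smoothness. If $dX^1_t=dw^1_t$ with $w^1$
hidden, and $dX^2_t=\sin X^1_t\int z\,\tilde\pi(dz,dt)$ with $\pi$ observed,
then Assumption \ref{A3} holds. Without the jumps, a filter started from a point
would stay on a line.
\end{remark}

\section{Preliminaries}

For a regular system and a smooth function $F$, It\^o's formula reads
\begin{equation}\label{ito}
\begin{split}
dF(\bX_t)={}&\Big(W_0F+\tfrac12\sum_rW_r^2F
+\int(I_zF-z^lW_lF)\,\mu(dz)\Big)(\bX_t)\,dt\\
&+W_rF(\bX_t)\,dw^r_t+\int I_zF(\bX_{t-})\,\tilde\pi(dz,dt),
\end{split}
\end{equation}
where $I_zF=F(\cdot+\eta_z)-F$. For $F\in C^\infty_b$ we have
$|I_zF-z^lW_lF|\le N|z|^2$.

To \emph{suppress} the jumps with $|z|>\rho$ means to replace $\eta_z$ by zero
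for these $z$, keeping $W_0,\dots,W_n$. The new system is regular, and its
solution agrees with $\bX$ before the first jump with $|z|>\rho$.

We use the following standard facts on stochastic flows, see \cite{FK} and
\cite[Chapter 3]{Ku}. Here $R$ is treated as one more coordinate. Its
exponential moments are finite because its jumps and coefficients are bounded.
The inverse of $D\bX_t$ solves a linear equation with bounded coefficients,
because $(\bI+D\eta_z)^{-1}-\bI=O(|z|)$.

\begin{lemma}\label{flow}
Let the system be regular and let $\beta,\theta$ be as in Assumption \ref{A1}.
For every $s\ge0$ the solution $(\bX_{s,t},R_{s,t})$ of
\eqref{sde}--\eqref{weight} started at time $s$ has a version which is smooth in
$\bx$, with derivatives c\`adl\`ag in $t$, and with $D\bX_{s,t}$ invertible
everywhere. Almost surely $\bX_t=\bX_{s,t}(\bX_s)$ and $R_t=R_s+R_{s,t}(\bX_s)$
for all $t\ge s$ and $\bx$. For $k\ge1$ and finite $p$ and $T$,
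\[
\big\|\sup_{t\le T}\big(|D^k\bX_t|+|(D\bX_t)^{-1}|+|D^kR_t|+e^{|R_t|}\big)
\big\|_p\le N.
\]
The same $N$ serves if $\mu$ is replaced by a smaller measure in
\eqref{sde}--\eqref{weight}.
\end{lemma}

We now describe the \emph{splitting of the noise at frequency $\lambda$}. Let
$I$ be either $H$ or $\{1,\dots,n\}$. Assume the local Hartman--Wintner
condition for $\mu^h$ in the first case, and for both $\mu^h$ and $\mu^o$ in the
second. Let $\mu''$ be the sum of the corresponding measures from Definition
\ref{LHW}. Fix $\delta\in(0,1/4]$ strictly smaller than their exponents, and set
$\eps=\lambda^{-(1+\delta)/2}$. For large $\lambda$,
\begin{equation}\label{small}
\int|z|^p\mu''(dz)\le\eps^p\quad\text{for all $p\ge2$.}
\end{equation}
After enlarging the probability space (only its hidden factor if $I=H$), we can
write
\[
w^r=\sqrt{1-\eps^2}\,w'^r+\eps w''^r\quad(r\in I),\qquad
w^r=w'^r\quad(r\notin I),\qquad \pi=\pi'+\pi''.
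\]
Here $w'$, $w''$ are Wiener processes, $\pi'$, $\pi''$ are Poisson measures with
intensities $\mu-\mu''$ and $\mu''$, and all four are independent. Let $\cF'$ be
the $\sigma$-algebra generated by $w'$ and $\pi'$. Let $\bX'$, $R'$ solve
\eqref{sde}--\eqref{weight} with $w',\tilde\pi'$ in place of $w,\tilde\pi$, and
put $\gamma'=e^{R'}$.

The part split off is the L\'evy process $L=(L^l)_{l\in I}$ with Wiener
coordinates $\eps w''^r$ and jump coordinates $\int_0^t\int z^l\tilde\pi''(dz,ds)$.
The real part of its exponent is
\[
\Psi(v)=\tfrac12\eps^2\sum_{r\in I}|v_r|^2+\int(1-\cos vz)\,\mu''(dz),
\qquad v\in\bR^I.
\]
There is a non-decreasing function $M$, with $M(\lambda)\to\infty$ and
$M(\lambda)\le\log\lambda$, such that for large $\lambda$
\begin{equation}\label{Psi}
\Psi(v)\ge M(\lambda)\log\lambda\quad\text{if }
\lambda^{1-\delta}\le|v|\le\lambda^{1+\delta}.
\end{equation}
Indeed, one of the at most three blocks of $v$ (Wiener, hidden jump, observed
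jump) has length at least $|v|/2$. For a jump block we apply Definition
\ref{LHW}, and for the Wiener block we note that
$\eps^2|v|^2\ge\lambda^{1-3\delta}\ge\lambda^{1/4}$.

Set
\[
\Theta_t=\sum_{l\in I}\int_0^t(D\bX'_{s-})^{-1}W_l(\bX'_{s-})\,dL^l_s.
\]
The integrand is $\cF'$-measurable and $L$ is independent of $\cF'$. Hence for
every $\cF'$-measurable row vector $a$,
\begin{equation}\label{chf}
\big|E(e^{ia\Theta_t}\mid\cF')\big|=\exp\Big(-\int_0^t
\Psi\big((a(D\bX'_s)^{-1}W_l(\bX'_s))_{l\in I}\big)\,ds\Big).
\end{equation}

\begin{lemma}\label{linear}
In the setting of Lemma \ref{flow}, for $p\ge2$, $k\ge1$ and large $\lambda$,
\begin{gather}
\big\|\sup_{t\le1}(|\bX_t-\bX'_t|+|R_t-R'_t|)\big\|_p\le N\eps,\label{lin1}\\
\begin{split}
\big\|\sup_{t\le1}\big(&|D^k(\bX_t-\bX'_t)|+|D^k(R_t-R'_t)|\\
&+|(D\bX_t)^{-1}-(D\bX'_t)^{-1}|+|\gamma_t-\gamma'_t|\big)\big\|_p
\le N\lambda^{-1/4},
\end{split}\label{lin2}\\
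\sup_{t\le1}\|\bX_t-\bX'_t-D\bX'_t\,\Theta_t\|_2\le N\eps^2.\label{lin3}
\end{gather}
\end{lemma}

\begin{proof}
The process $\bX$ solves the equation for $\bX'$ with the additional term
\[
Q_t=\int_0^tW_r(\bX_s)\,d(w^r_s-w'^r_s)
+\int_0^t\!\!\int\eta_z(\bX_{s-})\,\tilde\pi''(dz,ds).
\]
By \eqref{small} and the Burkholder and Kunita inequalities,
$\|\sup_{t\le1}|Q_t|\|_p\le N\eps$. The same applies to $R$, and Gronwall's
lemma gives \eqref{lin1}.

Regard $\bX-\bX'$ and $R-R'$ as functions $f$ of $\bx$, with values in the space
of processes normed by $\|\sup_{t\le1}|\cdot|\|_p$. Their derivatives are
bounded by Lemma \ref{flow}. The Landau--Kolmogorov inequality
$\sup|D^kf|^2\le N\sup|f|\,\sup|D^{2k}f|$ therefore bounds the first two terms
in \eqref{lin2} by $N\eps^{1/2}\le N\lambda^{-1/4}$. The other two are estimated
by H\"older's inequality, using $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ and
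$|\gamma-\gamma'|\le(\gamma+\gamma')|R-R'|$.

Since $L$ has zero covariation with $w'$ and $\tilde\pi'$, the product rule
shows that $\Lambda_t=D\bX'_t\,\Theta_t$ satisfies
\begin{align*}
d\Lambda_t={}&Db(\bX'_t)\Lambda_t\,dt+DW_r(\bX'_t)\Lambda_t\,dw'^r_t\\
&+\int D\eta_z(\bX'_{t-})\Lambda_{t-}\,\tilde\pi'(dz,dt)
+\sum_{l\in I}W_l(\bX'_{t-})\,dL^l_t.
\end{align*}
The difference $\bX-\bX'$ satisfies the same equation up to two errors. The
first consists of the Taylor remainders of the coefficients. These are bounded
by $N|\bX-\bX'|^2$, with an extra factor $|z|$ in the jump term, and they
contribute at most $N\eps^2$ in $L_2(\Omega)$ by \eqref{lin1}. The second error
is $Q-\sum_{l\in I}\int W_l(\bX'_-)\,dL^l$, which equals
\begin{multline*}
(\sqrt{1-\eps^2}-1)\sum_{r\in I}\int W_r(\bX)\,dw'^r
+\sum_{l\in I}\int\big(W_l(\bX_-)-W_l(\bX'_-)\big)\,dL^l\\
+\iint(\eta_z-z^lW_l)(\bX_-)\,d\tilde\pi''.
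\end{multline*}
By \eqref{small} and \eqref{lin1}, each term has $L_2(\Omega)$-norm at most
$N\eps^2$. Gronwall's lemma gives \eqref{lin3}.
\end{proof}

Finally we lift the system to covectors. Let Assumption \ref{A1} hold and put
$J_t=D_xX_t$. As $Y$ does not depend on $x$, the matrix $D\bX_t$ acts on
vertical vectors as $J_t$. For a row vector $\zeta\in\bR^d$ and a vertical field
$V$, set
\begin{gather*}
\zeta_t=\zeta J_t^{-1},\qquad\hat\bX_t=(\bX_t,\zeta_t),\qquad
F_V(\bx,\zeta)=\zeta V(\bx),\\
\hat W_l(\bx,\zeta)=(W_l,\,-\zeta D_xW_l^x),\qquad
\hat\eta_z(\bx,\zeta)=\big(\eta_z,\ \zeta(\bI+D_x\eta^x_z)^{-1}-\zeta\big).
\end{gather*}
Then $\hat\eta_z-z^l\hat W_l=O(|z|^2)$ together with all derivatives, uniformly
for bounded $\zeta$.

\begin{lemma}\label{lift}
The Markov process $\hat\bX$ satisfies \eqref{ito} with $\hat W_l$, $\hat\eta_z$
in place of $W_l$, $\eta_z$. Moreover, $\hat W_lF_V=F_{[W_l,V]}$ for
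$0\le l\le n$.
\end{lemma}

\begin{proof}
Differentiating \eqref{sde} in $x$, we see that $(\bX,J)$ solves an equation of
the same kind, with each coefficient $U$ replaced by $(U,D_xU^xJ)$. This
replacement is linear, and by the chain rule it commutes with $U\mapsto DU\,U$.
So the new drift field is $(W_0,D_xW_0^xJ)$. Formula \eqref{ito} involves only
the action of the fields and jump maps on functions. We may therefore apply it
to functions of $(\bx,\zeta J^{-1})$, which gives the first assertion. For the
second, $\hat W_lF_V=\zeta DV\,W_l-\zeta D_xW^x_l\,V=\zeta[W_l,V]$.
\end{proof}

\section{Occupation time estimates}

In this section Assumption \ref{A2} is in force, and $M$ is the function in
\eqref{Psi} for $I=\{1,\dots,n\}$. We work on time intervals of length
\[
h=h(\lambda)=\frac1{M(\log\lambda)^{1/2}\log\lambda}.
\]
For every $c>0$, as $\lambda\to\infty$,
\begin{equation}\label{h}
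h\log\lambda\to0,\qquad h\lambda^c\to\infty,\qquad
h\,M(\lambda^c)\log\lambda\to\infty.
\end{equation}

Fix a regular system on some space $\bR^{\bar d}$, a sequence
$\lambda=\lambda_j\to\infty$ and a sequence of starting points. We omit the
index $j$, and ``with high probability'' means with probability tending to one
as $j\to\infty$. Let $\tau$ be uniformly distributed on $[0,h]$ and independent
of the noise. We call $F\in C^\infty_b$ \emph{negligible} if, for some $c>0$, we
have $|F(\bX_\tau)|\le\lambda^{-c}$ with high probability.

\begin{lemma}\label{noise}
If $F$ is negligible, then so is $W_lF$ for $1\le l\le n$.
\end{lemma}

\begin{proof}
Put $\kappa=\lambda^c$, so that $|F(\bX_\tau)|\le1/\kappa$ with high
probability. Split all the noise at frequency $\kappa$, and set
\[
\rho=\kappa^{-\delta/2},\qquad a_t=DF(\bX'_t)\,D\bX'_t,\qquad
v^l_s=(D\bX'_s)^{-1}W_l(\bX'_s),
\]
and $g(s,t)=(a_tv^l_s)_{l=1}^n$. Since $h\to0$, the event
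$\Omega_0=\{\sup_{s\le h}|D\bX'_s-\bI|\le1/2\}$ has high probability. On it,
$a_t$ and $v^l_s$ are bounded by a constant for $s,t\le h$.

\emph{Step 1.} We show that
\begin{equation}\label{offdiagonal}
h^{-2}\int_0^h\!\!\int_0^tP(|g(s,t)|>\rho)\,ds\,dt\to0.
\end{equation}
By Lemma \ref{linear} and Taylor's formula,
\begin{equation}\label{Ftaylor}
E|F(\bX_t)-F(\bX'_t)-a_t\Theta_t|\le N\kappa^{-1-\delta}.
\end{equation}
Fix $\alpha>0$, and let $A_t\in\cF'$ be the part of $\Omega_0$ on which
$\Leb\{s\le t:|g(s,t)|>\rho\}\ge\alpha h$. If $\xi$ is real and
$\rho\kappa\le|\xi|\le\kappa$, then for these $s$ and large $\kappa$ we have
$\kappa^{1-\delta}\le|\xi g(s,t)|\le\kappa^{1+\delta}$. Hence on $A_t$, by
\eqref{Psi}, \eqref{chf} and \eqref{h},
\[
|E(e^{i\xi a_t\Theta_t}\mid\cF')|\le\exp(-\alpha hM(\kappa)\log\kappa)\to0.
\]
Esseen's inequality \cite{E} states that for any real random variable $S$,
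\[
\sup_{x\in\bR}P(|S-x|\le2/\kappa)\le\frac N\kappa\int_{-\kappa}^\kappa
|Ee^{i\xi S}|\,d\xi
\]
with an absolute constant $N$. We apply it conditionally on $\cF'$ to
$S=a_t\Theta_t$. The range $|\xi|\le\rho\kappa$ contributes at most $2N\rho$.
Together with \eqref{Ftaylor} this gives
$P(A_t\cap\{|F(\bX_t)|\le1/\kappa\})\to0$, uniformly in $t\le h$. Therefore
$h^{-1}\int_0^hP(A_t)\,dt\to0$. The upper limit in \eqref{offdiagonal} is thus
at most $\alpha$, and $\alpha$ is arbitrary.

\emph{Step 2.} Fix $l$. We have $W_lF(\bX'_t)=a_tv^l_t$, so we must pass from
\eqref{offdiagonal} to the diagonal $s=t$. This is possible because the kernel
$a_tv^l_s$ has rank at most $\bar d$.

Fix an integer $m$, and let $t_1<\dots<t_m$ be the ordered values of $m$
independent copies of $\tau$. Write $a_i=a_{t_i}$ and $v_i=v^l_{t_i}$. By
\eqref{offdiagonal}, with high probability $\Omega_0$ occurs and
$|a_iv_k|\le\rho$ for all $k<i$. On this event put
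$G_i=\rho^2\bI+\sum_{k\le i}v_kv_k^\top$. Then
\[
\prod_{i=1}^m(1+v_i^\top G_{i-1}^{-1}v_i)=\frac{\det G_m}{\det G_0}
\le(Nm)^{\bar d}\rho^{-2\bar d}.
\]
So for small $\rho$, at most $2\bar d$ indices satisfy
$v_i^\top G_{i-1}^{-1}v_i>1/\rho$. For every other index the Cauchy--Schwarz
inequality gives
\[
|a_iv_i|^2\le(a_iG_{i-1}a_i^\top)(v_i^\top G_{i-1}^{-1}v_i)
\le\rho^{-1}\Big(\rho^2|a_i|^2+\sum_{k<i}|a_iv_k|^2\Big)\le(N+m)\rho.
\]
The expected proportion of indices with $|a_iv_i|>\rho^{1/3}$ equals
$P(|W_lF(\bX'_\tau)|>\rho^{1/3})$. The upper limit of this probability is
therefore at most $2\bar d/m$ for every $m$, so it is zero. Finally, by
\eqref{lin1}, $|W_lF(\bX_\tau)-W_lF(\bX'_\tau)|\le\rho^{1/3}$ with high
probability.
\end{proof}

\begin{lemma}\label{drift}
If $F$ is negligible, then so is $W_0F$.
\end{lemma}

\begin{proof}
By Lemma \ref{noise}, the functions $F$, $W_lF$ and $W_kW_lF$, $1\le k,l\le n$,
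are negligible with a common exponent $c$. Put $\rho=\lambda^{-c/4}$ and
$g=\sum_l|W_lF|+\sum_{k,l}|W_kW_lF|$. By Assumption \ref{A2},
\begin{equation}\label{BG}
\rho^2\mu(|z|>\rho)+\rho\int_{|z|>\rho}|z|\,\mu(dz)
+\int_{|z|\le\rho}|z|^2\mu(dz)\le N\rho^{2\vartheta}.
\end{equation}
Let $\bX^\rho$ start from a point $\bx$ and have the jumps with $|z|>\rho$
suppressed. For $G\in C^\infty_b$ write
$[G]=\sup_{t\le\rho^2}\|G(\bX^\rho_t)\|_2$. Apply \eqref{ito} to $\bX^\rho$,
for which $I_zG=0$ when $|z|>\rho$ and $I_zG=z^lW_lG+O(|z|^2)$ otherwise. By
It\^o's isometry and \eqref{BG}, for $t\le\rho^2$,
\begin{multline}\label{step}
\Big\|G(\bX^\rho_t)-G(\bx)-\int_0^t\big(W_0G+\tfrac12\textstyle\sum_rW_r^2G\big)
(\bX^\rho_s)\,ds\Big\|_2\\
\le N\rho\sum_{l=1}^n[W_lG]+N\rho^{2+\vartheta}.
\end{multline}
We use this three times. First, it gives $\|G(\bX^\rho_t)-G(\bx)\|_2\le N\rho$
for each fixed $G$, so $[W_kW_lF]\le g(\bx)+N\rho$. Next, with $G=W_lF$ it gives
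$[W_lF]\le Ng(\bx)+N\rho^2$. Finally, with $G=F$,
\[
\|F(\bX^\rho_{\rho^2})-F(\bx)-\rho^2W_0F(\bx)\|_2\le Ng(\bx)+N\rho^{2+\vartheta}.
\]
By \eqref{BG}, a suppressed jump occurs before time $\rho^2$ with probability at
most $N\rho^{2\vartheta}$. With high probability $g(\bX_\tau)\le N\rho^4$. So by
the Markov property and Chebyshev's inequality, with high probability
\[
|F(\bX_{\tau+\rho^2})-F(\bX_\tau)-\rho^2W_0F(\bX_\tau)|\le\rho^{2+\vartheta/2}.
\]
Since $\rho^2/h\to0$, both $|F(\bX_\tau)|$ and $|F(\bX_{\tau+\rho^2})|$ are at
most $\rho^4$ with high probability. Then
$|W_0F(\bX_\tau)|\le2\rho^2+\rho^{\vartheta/2}$.
\end{proof}

We write $\zeta W_H$ for the vector $(\zeta W_l)_{l\in H}$.

\begin{proposition}\label{occupation}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $c>0$,
$t\in(0,1]$. There is $c_0>0$ such that for every $q$, all $\lambda\ge1$, all
$\bx$ and all unit vectors $\zeta$,
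\[
P\big(\Leb\{s\le t:|\zeta_sW_H(\bX_s)|\ge\lambda^{-2c}\}<c_0\big)
\le N_q\lambda^{-q}.
\]
\end{proposition}

\begin{proof}
We first show that for some $p_0>0$, all large $\lambda$, and all $\bx$ and unit
vectors $\zeta$,
\begin{equation}\label{window}
P\big(|\zeta_\tau W_H(\bX_\tau)|>\lambda^{-c}\big)\ge2p_0.
\end{equation}
If not, the left-hand side tends to zero along some sequence of frequencies
$\lambda\to\infty$ and starting points $(\bx,\zeta)$.

Take $\chi\in C_0^\infty(\bR^d)$ with $\chi(\zeta)=1$ for $|\zeta|\le3$.
Multiply $\hat W_0,\dots,\hat W_n$ and $\hat\eta_z$ by $\chi(\zeta)$, and
suppress the jumps with $|z|>\rho_0$. For a small fixed $\rho_0$ the result is a
regular system. Since $h\to0$, with high probability its solution agrees with
$\hat\bX$ on $[0,h]$, and $1/2\le|\zeta_s|\le2$ there. For this system the
functions $\chi F_V$, $V\in\cV_0$, are negligible. By Lemmas \ref{lift},
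\ref{noise} and \ref{drift} and induction, so is $\chi F_V$ for every
$V\in\cV_{k_0}$. This contradicts Assumption \ref{A3}, because
$|\zeta_\tau|\ge1/2$ with high probability. Thus \eqref{window} holds.

Let $m=\lfloor t/h\rfloor$. For $0\le i<m$, call the interval $[ih,(i+1)h]$
\emph{good} if $|\zeta_sW_H(\bX_s)|>\lambda^{-c}|\zeta_{ih}|$ on a subset of it
of measure at least $p_0h$. A $[0,1]$-valued variable with mean at least $2p_0$
is at least $p_0$ with probability at least $p_0$. So by \eqref{window}, the
Markov property and the linearity of $\zeta\mapsto\zeta_s$, each interval is
good with conditional probability at least $p_0$, given the past. By the
Azuma--Hoeffding inequality there are at least $p_0m/2$ good intervals, outside
an event of probability at most $\exp(-p_0^2m/8)$. This is at most
$N_q\lambda^{-q}$, since $m/\log\lambda\to\infty$ by \eqref{h}.

Moreover, $|\zeta_s|\ge1/|J_s|$. Hence by Lemma \ref{flow},
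$\inf_{s\le1}|\zeta_s|\ge\lambda^{-c}$ outside an event of probability at most
$N_q\lambda^{-q}$. The proposition follows with $c_0=p_0^2t/4$.
\end{proof}

\section{$L_1$ estimates}

In this section Assumption \ref{A1} holds, $\mu^h$ satisfies the local
Hartman--Wintner condition, and $t\in(0,1]$ is fixed. We split only the hidden
noise, so $\delta$ and $M$ now correspond to $I=H$. Then the observed noise is
$\cF'$-measurable, $Y'=Y$, and $\Theta$ is vertical. Put $J'=D_xX'$ and
$c=\delta/5$.

Let $k^0$ be a function on $\bR^d$ whose Fourier transform is smooth, equals $1$
for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Define $k_\lambda$ by
$\hat k_\lambda(\xi)=\hat k^0(\xi/\lambda)-\hat k^0(2\xi/\lambda)$. Put
$\Delta_0v=k^0*v$ and $\Delta_jv=k_{2^j}*v$ for $j\ge1$. For a unit row vector
$e$ consider the event
\[
B_\lambda(e)=\big\{\Leb\{s\le t:|e(J'_s)^{-1}W_H(\bX'_s)|\ge\lambda^{-3c}\}
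<c_0\big\}.
\]

\begin{lemma}\label{frequency}
Let $\Gamma$ be a random variable and $c_0,N_0>0$. Suppose that for each large
$\lambda$ there is an $\cF'$-measurable $\Gamma'$ such that
$\|\Gamma'\|_2\le N_0$,
\begin{equation}\label{Gamma}
\|\Gamma-\Gamma'\|_2\le N_0\lambda^{-1/4}\quad\text{and}\quad
\sup_{|e|=1}P(B_\lambda(e),\,\Gamma'\ne0)\le N_0\lambda^{-2d-1}.
\end{equation}
Then for large $\lambda$,
\[
E\big|E^h[\Gamma\,k_\lambda(\cdot-X_t)]\big|_{L_1}\le N\lambda^{-\delta},
\]
where $N$ depends on $\Gamma$ only through $c_0$ and $N_0$.
\end{lemma}

\begin{proof}
We have $|k_\lambda|_{L_1}\le N$ and $|Dk_\lambda|_{L_1}\le N\lambda$. By
\eqref{Gamma} and \eqref{lin3}, replacing $\Gamma$ by $\Gamma'$ and $X_t$ by
$X'_t+J'_t\Theta_t$ costs at most
$N(\lambda^{-1/4}+\lambda\eps^2)\le N\lambda^{-\delta}$. Let $\varrho$ be the
conditional law of $J'_t\Theta_t$ given $\cF'$, and put $f=k_\lambda*\varrho$.
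Since the observed noise is $\cF'$-measurable, Jensen's inequality gives
\[
E\big|E^h[\Gamma'k_\lambda(\cdot-X'_t-J'_t\Theta_t)]\big|_{L_1}
\le E|\Gamma'|\,|f|_{L_1}.
\]
So it suffices to prove that $E1_{\Gamma'\ne0}|f|^2_{L_1}\le N/\lambda$.

Always $|f|_{L_1}\le N$. Integrating separately over $|x|\le2$ and $|x|>2$, we
also have
\[
|f|_{L_1}\le N|f|_{L_2}+N\varrho(|x|>1)+N/\lambda.
\]
By Lemma \ref{linear}, $E\varrho(|x|>1)\le N\eps^2\le N/\lambda$. By Lemma
\ref{flow}, the event
\[
\Omega_1=\big\{\sup_{s\le t}(|J'_s|+|(J'_s)^{-1}|)\le\lambda^c\big\}
\]
has probability at least $1-N/\lambda$. On $\Omega_1$, Plancherel's theorem, the
substitution $\zeta=\xi J'_t$ and \eqref{chf} give
\[
|f|^2_{L_2}\le N\lambda^{cd}\int_{\lambda^{1-c}/2\le|\zeta|\le2\lambda^{1+c}}
\exp\Big(-2\int_0^t\Psi\big(\zeta(J'_s)^{-1}W_H(\bX'_s)\big)\,ds\Big)\,d\zeta.
\]
Fix $\zeta$ in this non-random annulus. On
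$\Omega_1\setminus B_\lambda(\zeta/|\zeta|)$ there is a set of times of measure
at least $c_0$ on which the argument of $\Psi$ has length between
$\lambda^{1-4c}/2$ and $N\lambda^{1+2c}$. There \eqref{Psi} applies. Hence by
Fubini's theorem and \eqref{Gamma},
\[
E1_{\Omega_1}1_{\Gamma'\ne0}|f|^2_{L_2}
\le N\lambda^{(1+2c)d}\big(\lambda^{-2d-1}+\lambda^{-2c_0M(\lambda)}\big)
\le N/\lambda.\qedhere
\]
\end{proof}

Let $S_tv$ be the measure \eqref{u} with $v$ in place of $\psi$. For a smooth
compactly supported $v$ and a fixed realisation of the noise, integration by
parts gives
\[
-\int v\,(D_i\varphi)(X_t)\,dx=\int D_j\big((J_t^{-1})^{ji}v\big)\,\varphi(X_t)\,dx.
\]
Apply this repeatedly, starting with $\gamma_tv$ in place of $v$. For every
multi-index $\alpha$ we obtain
\begin{equation}\label{derivative}
(D^\alpha S_tv,\varphi)=\sum_{|\alpha'|\le|\alpha|}\int
E^h\big[\Gamma^{\alpha\alpha'}_t(\bx)\,\varphi(X_t(\bx))\big]\,D^{\alpha'}v(x)\,dx.
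\end{equation}
Here $\Gamma_t^{\alpha\alpha'}$ is $\gamma_t$ times a polynomial in the entries
of $J_t^{-1}$ and in the $x$-derivatives of $X_t$ and $R_t$. By Lemma
\ref{flow}, all moments of $\sup_{t\le T}|\Gamma_t^{\alpha\alpha'}(\bx)|$ are
bounded in $\bx$. So by using cut-off functions, \eqref{derivative} extends to
smooth $v\in W_1^{|\alpha|}$, almost surely for all $t$ at once.

\begin{proposition}\label{gain}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold. For $t\in(0,1]$, integers
$m,j\ge0$ and smooth $v\in W^m_1$,
\[
E|\Delta_jS_tv|_{L_1}\le N2^{-j(m+\delta)}|v|_{W^m_1},
\]
with $N$ independent of $j$, $v$ and $y$. For $m=0$ the estimate holds for every
finite signed measure $v$, with $\|v\|$ on the right. The exponent $\delta$
depends neither on $t$ nor on $m$.
\end{proposition}

\begin{proof}
We may assume that $\lambda=2^j$ is large. Let
$\Gamma=\Gamma^{\alpha\alpha'}_t(\bx)$, and let $\Gamma'$ be the same expression
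formed from $\bX'$ and $R'$. The first bound in \eqref{Gamma} follows from
\eqref{lin2} and Lemma \ref{flow}.

By \eqref{lin1}, \eqref{lin2} and Chebyshev's inequality with a high exponent,
\[
\sup_{s\le t}|J_s^{-1}W_H(\bX_s)-(J'_s)^{-1}W_H(\bX'_s)|\le\lambda^{-1/8}
\]
outside an event of probability at most $N\lambda^{-2d-1}$. Since $2c\le1/10$,
we have $\lambda^{-2c}-\lambda^{-1/8}\ge\lambda^{-3c}$ for large $\lambda$. So
the second bound in \eqref{Gamma} follows from Proposition \ref{occupation}.

Thus Lemma \ref{frequency} applies, uniformly in $\bx$. With \eqref{derivative}
it gives $E|k_\lambda*D^\alpha S_tv|_{L_1}\le N\lambda^{-\delta}|v|_{W^m_1}$ for
$|\alpha|=m$. For a measure $v$ and $m=0$ we use \eqref{u} in place of
\eqref{derivative}. It remains to apply Bernstein's inequality
$|k_\lambda*f|_{L_1}\le N\lambda^{-m}\sum_{|\alpha|=m}|k_\lambda*D^\alpha f|_{L_1}$.
\end{proof}

\section{Proof of the main results}

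Define $S_{s,t}$ in the same way as $S_t$, using the flow started at time $s$
and $y=Y_s$. The hidden noises before and after time $s$ are independent. So by
Lemma \ref{flow} and Fubini's theorem, for each $s$ almost surely
\begin{equation}\label{cocycle}
u_t=S_{s,t}u_s\quad\text{for all $t\ge s$.}
\end{equation}
Conditionally on the observed noise up to time $s$, the operator $S_{s,s+t}$
satisfies all the estimates proved for $S_t$, since they are uniform in $y$.

\subsection{Smoothness}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\|\psi\|=1$ and $s\le1$. Put $a_j(t)=E|\Delta_ju_t|_{L_1}$. Fix an
integer $k\ge1$ and let $\sigma=s/k$. We claim that
\begin{equation}\label{induction}
a_j(i\sigma)\le N2^{-ji\delta}\quad\text{for $j\ge0$ and $i=1,\dots,k$.}
\end{equation}
For $i=1$ this is Proposition \ref{gain} with $m=0$. Suppose it holds for some
$i<k$. Then $u_{i\sigma}=\sum_{j'}\Delta_{j'}u_{i\sigma}$ in
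$L_1(\Omega\times\bR^d)$. We apply Proposition \ref{gain} to each term, once
with $m=0$ and once with an integer $m>i\delta$. Using \eqref{cocycle} and
$|\Delta_{j'}v|_{W^m_1}\le N2^{j'm}|\Delta_{j'}v|_{L_1}$, we get
\[
a_j((i+1)\sigma)\le N2^{-j\delta}\sum_{j'\ge0}\min(1,2^{(j'-j)m})\,2^{-j'i\delta}
\le N2^{-j(i+1)\delta}.
\]
This proves \eqref{induction}. As $k$ is arbitrary, $a_j(s)$ decreases faster
than every power of $2^{-j}$.

By Lemma \ref{flow}, all moments of $|\Delta_ju_s|_{L_1}\le N\|u_s\|$ are bounded
in $j$. Hence
\[
E|\Delta_ju_s|^q_{L_1}\le a_j(s)^{1/2}\big(E|\Delta_ju_s|_{L_1}^{2q-1}\big)^{1/2}
\]
also decreases faster than every power of $2^{-j}$. Summing over $j$ gives
$E|u_s|^q_{W^m_1}\le N$ for all $m$ and $q$.

Now use \eqref{cocycle}, and \eqref{derivative} for the flow started at time
$s$, whose weights we denote by $\Gamma^{\alpha\alpha'}_{s,t}$. Almost surely,
$D^\alpha u_t$ is a finite signed measure for all $t\in[s,T]$, and
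\[
\sup_{t\in[s,T]}\|D^\alpha u_t\|\le\sum_{|\alpha'|\le|\alpha|}\int
E^h\sup_{t\in[s,T]}|\Gamma^{\alpha\alpha'}_{s,t}(x,Y_s)|\;|D^{\alpha'}u_s(x)|\,dx.
\]
Condition on the observed noise up to time $s$ and apply Minkowski's inequality.
The $q$-th moment of the right-hand side is then at most
$NE|u_s|^q_{W_1^{|\alpha|}}\le N$. Since $\alpha$ is arbitrary, Sobolev's
embedding gives \eqref{estimate} and the smoothness of $u_t$.
\end{proof}

\subsection{Existence of a density}

\begin{proof}[Proof of Theorem \ref{density}(i)]
First note that $\mu^h$ also satisfies \eqref{infinite}, for $e\in Z^h$.
Otherwise $1-\cos(\lambda ez)\le C\lambda|z|^2$ outside a set of finite
$\mu^h$-measure, and the integral in Definition \ref{LHW} would stay bounded for
$v=\lambda e$.

\emph{Step 1.} We show that for $t>0$ the matrix
\[
C_t=\sum_{l\in H}\int_0^t\big(J_s^{-1}W_l(\bX_s)\big)
\big(J_s^{-1}W_l(\bX_s)\big)^\top ds
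\]
is almost surely invertible. We adapt the classical argument for diffusions, see
\cite{BM}. The kernel of $C_t$ increases as $t\downarrow0$, so it is constant
for small $t$. By Blumenthal's zero--one law this limiting kernel is non-random.
Suppose that it contains some $\zeta\ne0$. By right continuity there is a
stopping time $T_0\in(0,1]$ such that
\begin{equation}\label{null}
F_V(\hat\bX_s)=0\quad\text{for all $s<T_0$}
\end{equation}
holds almost surely for every $V\in\cV_0$.

Let \eqref{null} hold for some $V$, and apply Lemma \ref{lift} to $F_V$. The
continuous part of the quadratic variation vanishes before $T_0$. So
\eqref{null} holds for $[W_r,V]$, $r\le n_0$. The process $F_V(\hat\bX)$ has at
most one jump in $(0,T_0]$, and therefore
\[
E\int_0^{T_0}\mu\big(z:I_zF_V(\hat\bX_s)\ne0\big)\,ds\le1.
\]
Since $I_zF_V=z^lF_{[W_l,V]}+O(|z|^2)$, condition \eqref{infinite} for $\mu^h$
and $\mu^o$ forces $F_{[W_l,V]}(\hat\bX_s)=0$ for $l>n_0$ and almost all
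$s<T_0$. By right continuity, \eqref{null} holds for $[W_l,V]$, $1\le l\le n$.

Repeating this argument, we see that $\hat W_lF_V$ and $\hat W_r^2F_V$ vanish
along the path before $T_0$. In particular $I_zF_V$ is $\mu$-integrable there.
So \eqref{ito} reduces to the statement that the increment of $F_V(\hat\bX)$ is
$\int\hat W_0F_V(\hat\bX_s)\,ds$ plus the sum of its jumps. The increment and the
jumps vanish, so \eqref{null} holds for $[W_0,V]$ too.

By induction, \eqref{null} holds for all $V\in\bigcup_k\cV_k$. At $s=0$ this
contradicts the rank condition.

\emph{Step 2.} Fix $t\in(0,1]$ and $A>1$. Let $\Gamma$ be a Lipschitz function,
with values in $[0,1]$, of the smallest eigenvalue $\sigma_1$ of $C_t$ and of
$\sigma_2=\sup_{s\le t}|J_s^{-1}|$. Choose it so that $\Gamma=1$ if
$\sigma_1\ge2/A$ and $\sigma_2\le A/2$, and $\Gamma=0$ unless $\sigma_1\ge1/A$
and $\sigma_2\le A$. Let $\Gamma'$ be the same functional of $\bX'$. The first
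bound in \eqref{Gamma} follows from Lemma \ref{linear}.

If $\Gamma'\ne0$ and $|e|=1$, the function
$s\mapsto|e(J'_s)^{-1}W_H(\bX'_s)|^2$ is bounded by $NA^2$, and its integral
over $[0,t]$ is at least $1/A$. It is therefore at least $1/(2A)$ on a set of
measure at least $c_0=1/(2NA^3)$. So for large $\lambda$ the event
$B_\lambda(e)\cap\{\Gamma'\ne0\}$ is empty.

By Lemma \ref{frequency}, the random measure $v=E^h[\Gamma\delta_{X_t}]$
satisfies $\sum_jE|\Delta_jv|_{L_1}<\infty$. Hence it is almost surely
absolutely continuous. By Step 1, $\Gamma\to1$ as $A\to\infty$. So
$E^h\delta_{X_t}$ is almost surely absolutely continuous, and then so is
$u_t=E^h[\gamma_t\delta_{X_t}]$.

This holds for all rational times in $(0,1]$ at once. The maps
$X_{s,t}(\cdot,Y_s)$ are local diffeomorphisms, so $S_{s,t}$ preserves absolute
continuity. The assertion for all $t>0$ now follows from \eqref{cocycle}.
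\end{proof}

\subsection{Necessity of the conditions}

\begin{proof}[Proof of Theorem \ref{density}(ii)]
The linear span $\mathfrak i$ of $\bigcup_k\cV_k$ is an ideal in the Lie algebra
generated by $W_0,\dots,W_n$. By assumption, $k:=\dim\mathfrak i(\bx_0)<d$.

Let $\bX^o$ start from $\bx_0$ and solve the Marcus equation in which the fields
$W_l$, $l\in H$, are replaced by zero. It is a function of the observed noise.
The pair $(\bX,\bX^o)$ solves a Marcus equation in the variables $(\bx,\bx^o)$.
Its fields are $(W_l(\bx),0)$ for $l\in H$, and $(W_l(\bx),W_l(\bx^o))$ for the
other $l\in\{0,\dots,n\}$. Every element of the Lie algebra $\mathfrak g$ that
they generate has the form
\begin{equation}\label{pair}
(U(\bx)+V(\bx),\,U(\bx^o))\quad\text{with }V\in\mathfrak i.
\end{equation}
By Nagano's theorem \cite{Na}, a Lie algebra of analytic fields has an integral
manifold through every point. So there is an embedded submanifold $\cO$ through
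$(\bx_0,\bx_0)$ whose tangent space at each point is spanned by $\mathfrak g$.

By \eqref{pair}, the differential at $(\bx_0,\bx_0)$ of the projection
$\cO\ni(\bx,\bx^o)\mapsto\bx^o$ has its kernel in
$\mathfrak i(\bx_0)\times\{0\}$. After shrinking $\cO$, the implicit function
theorem shows that every fibre of this projection lies in a submanifold of
dimension at most $k$. Hence for each $\bx^o$ the set
\[
\Sigma(\bx^o)=\{x:((x,y),\bx^o)\in\cO\text{ for some }y\}
\]
has Lebesgue measure zero in $\bR^d$.

Near $(\bx_0,\bx_0)$ write $\cO=\{G=0\}$ with a smooth submersion $G$. The
paired fields are tangent to $\cO$. So in a small neighbourhood, and for
$|z|\le\rho$ with $\rho$ small, the jump maps preserve $\cO$. Let $T_0>0$ be the
first time at which the pair leaves this neighbourhood or a jump with $|z|>\rho$
occurs. Suppress the latter jumps and apply \eqref{ito} to $G$. For the paired
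system the functions $W_lG$, $W_r^2G$, $I_zG$ and $I_zG-z^lW_lG$ vanish on
$\cO$. They are therefore bounded in the neighbourhood by $N|G|$, $N|G|$,
$N|z||G|$ and $N|z|^2|G|$, respectively. By Gronwall's lemma, $G=0$ along the
path before $T_0$.

Thus $X_t\in\Sigma(\bX^o_t)$ for $t<T_0$. For almost every realisation of the
observed noise, $E^h1_{T_0>t}>0$ for all small $t$. For such $t$ the measure
$u_t$ charges the null set $\Sigma(\bX^o_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Summing over dyadic shells gives
$\int_{|z|\le\rho}|z|^p\mu^h(dz)\le N\rho^p\log(1/\rho)$ for $p=1,2$. In
particular, the hidden jumps have finite variation. Let $\bX^\rho$ be the
solution with the hidden jumps of size $|z|>\rho$ suppressed. Let $\bX^0$ be the
solution with all hidden jumps suppressed; it is a function of the observed
noise. By Gronwall's lemma, $\|\bX^\rho_t-\bX^0_t\|_2\le N\rho\log(1/\rho)$.

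The event that no hidden jump with $|z|>\rho$ occurs up to time $t$ has
probability at least $\rho^{Ct}$. It is independent of $(\bX^\rho,\bX^0)$, and
$\bX_t=\bX^\rho_t$ on it. Hence $A=\{|X_t-X^0_t|\le\sqrt\rho\}$ has probability
at least $\rho^{Ct}/2$ for small $\rho$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\rho^{2Ct}\le E\gamma_t^{-1}\,E\gamma_t1_A
\le N\,Eu_t(\{x:|x-X^0_t|\le\sqrt\rho\})\le N\rho^{d/2}E|u_t|_{L_\infty}.
\]
Letting $\rho\to0$ gives $E|u_t|_{L_\infty}=\infty$ for $t<d/(4C)$.

(ii) Take $a\in(2,1/\kappa)$, and put $m_1=2$, $m_{k+1}=\lceil am_k\rceil$ and
$s_k=2^{-m_k}$. Let $\mu$ have mass $m_k^2$ spread uniformly over $[s_k,2s_k]$,
for each $k\ge1$. Then $\int|z|\,\mu(dz)<\infty$. Let
$1/s_k\le|v|\le1/s_{k+1}$ with $k$ large. The $k$-th interval lies in
$\{|z|\le|v|^{-\kappa}\}$, and it contributes at least $m_k^2/N$ to the integral
in \eqref{HW}. Since $\log|v|\le Nm_k$, the restricted form of \eqref{HW} holds.

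For $z\in[s_k,2s_k]$ let $\eta_z=s_k^2\lfloor z/s_k^2\rfloor$, and let
$\eta_z=z$ for all other $z$. Then $|\eta_z-z|\le z^2$. So the system
$dX_t=\int\eta_z\,\tilde\pi(dz,dt)$, with $\pi$ hidden, $W_1=1$ and $\gamma=1$,
satisfies Assumptions \ref{A1} and \ref{A3}. For $v_k=2\pi s_k^{-2}$ we have
$\cos(v_k\eta_z)=1$ on the first $k$ intervals. Therefore
\[
-\log|\hat u_t(v_k)|=t\int(1-\cos v_k\eta_z)\,\mu(dz)
\le Nt\,s_k^{-4}\sum_{j>k}m_j^2s_j^2\to0,
\]
because $a>2$. By the Riemann--Lebesgue lemma, $u_t$ has no density.
\end{proof}

\end{document}
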